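# Robust chaos and the onset of hyperchaos of interacting fronts in semiconductor superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the front model of a superlattice at constant voltage, in which at most $n$ high-field domains coexist. The solved case $n=3$ has no observable chaos. We prove that $n=4$ and $n=5$ have attracting chaos throughout explicit voltage intervals, with explicit lower bounds on the Lyapunov exponent. For $n=5$ this chaos coexists with a stable periodic oscillation. For general $n$ we show that a chaotic invariant set with the maximal number $n-2$ of positive exponents appears at the reduced voltage $V=(n+1)/2+O(1/n)$. Its entropy is $\ln(2V-n)+o(1)$ for $1\ll 2V-n\ll n$.

## I. Introduction

Weakly coupled semiconductor superlattices can oscillate chaotically without periodic driving [1], and this effect is used to generate random numbers [2]. In simulations of a sequential tunneling model, Amann, Schlesner, Wacker and Schöll [3] traced such chaos to the annihilation of accumulation and depletion fronts. More recent simulations show hyperchaos, i.e. several positive Lyapunov exponents, in superlattices with two widened wells [4].

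The analytical description of the mechanism of Ref. [3] is the front model of Amann, Peters, Parlitz, Wacker and Schöll [5], developed further in Refs. [6,7]. It is equivalent to a system of $n$ tanks with a minimal filling height. For $n=3$ it gives a tent map with flat segments, which reproduces the simulated bifurcation scenario well. As Ref. [5] notes, however, the flat segments rule out chaos for typical trajectories. The chaotic intervals seen in the simulations were attributed there to a small additional slope.

In this paper we prove that the front model needs no such correction once a fourth or fifth domain is admitted. It then has attracting chaos on whole voltage intervals. We also treat arbitrary $n$, where we obtain a range of global periodicity, the asymptotically exact threshold of maximal hyperchaos, and the growth of its entropy. To our knowledge, chaotic attractors and these thresholds have not been established before at nonzero filling height.

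A related front model describes impact ionization in bulk semiconductors [8]. Without the minimal filling height, the tank model is the switched arrival system [9], whose chaos is well understood for all $n\ge3$ [10,11]. That system is expanding, whereas the minimal height makes the map singular on open sets. For $n=5$ we use a trapping region and an expanding cone, a method known from the Lozi map and from work on robust chaos [12–14].

## II. The Model

We use the rules of Ref. [5] in the regime where no front reaches the collector. A high-field domain lies between an accumulation front and a depletion front. The applied voltage fixes the total width $L_h$ of these domains, and the emitter contact fixes their maximal number $n\ge3$. The rules are:

1. All detached domains shrink at the same rate. A domain vanishes when its two fronts meet.
2. The domain attached to the emitter grows so that the total width stays constant.
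3. The attached domain detaches, and a new one starts, as soon as its width is at least $p_h$ and fewer than $n$ domains are present.

We measure lengths in units of $p_h$ and write
$$V=L_h/p_h>1,\qquad m=n-1,\qquad w_+=\max(w,0),\qquad w_-=\min(w,0).$$

At a detachment the state is an unordered list of widths $x_1,\dots,x_m\ge0$ with sum $V$. The states form a simplex of dimension $n-2$. Until the next detachment, each domain shrinks by $t$ or vanishes, and the new domain reaches the width
$$h=\sum_i\min(x_i,t)=\max\{m\min_i x_i,\;1\}.\tag{1}$$
This equation determines $t$, and $t\ge1/m$. The Poincaré map $P$ replaces each $x_i$ by $(x_i-t)_+$ and then replaces one zero by $h$. It is continuous and piecewise affine.

We call a step *prompt* if $\min x_i\ge1/m$. In this case $t=\min x_i$ and $h=mt$. Otherwise the step is *delayed*. Then $h=1$, and the Jacobian of $P$ is singular. Lyapunov exponents and entropies are given per step.

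Domain $k$ is the domain that detaches at the end of step $k$. With $s_k=t_1+\dots+t_k$, its width after step $l\ge k$ is $(h_k+s_k-s_l)_+$. Every domain vanishes within $\lceil mV\rceil$ steps.

## III. Analytical results

### A. Periodic oscillations

We begin at low voltage. Put
$$V_0(n)=\max_{1\le r\le m-1}\;r\sum_{i=r}^{m-1}\frac1i=\frac ne+O(1).$$
The asymptotic value follows by comparing the sum with $\ln(m/r)$.

**Theorem 1.** *For $1<V<n/2$, the map $P$ has an asymptotically stable fixed point. If also $V<V_0(n)$, this point attracts every state.*

*Proof.* Define $\theta$ by $\sum_{j\ge1}(1-j\theta)_+=V-1$, so that $1/m<\theta<1$. The widths $(1-j\theta)_+$, $0\le j<m$, form a fixed point with a delayed step.

Consider an orbit whose steps are delayed. Once the initial domains have vanished,
$$\sum_{j=1}^{m-1}(1+s_{k-j}-s_k)_+=V-1 .$$
Put $v_k=s_k-k\theta$ and subtract the equation for $\theta$. This gives
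$$\sum_{j=1}^{m-1}\gamma_{kj}(v_{k-j}-v_k)=0,\qquad 0\le\gamma_{kj}\le1,\quad\gamma_{k1}=1 .$$
Thus $v_k$ is an average of its $m-1$ predecessors, with weight at least $1/m$ on $v_{k-1}$. The spread of $m-1$ consecutive values never increases, and it shrinks by a factor $1-m^{-m}$ within $m$ steps. The orbit therefore converges to the fixed point. An orbit starting near that point stays near it, so its steps remain delayed. This proves local stability.

Now suppose that all $m$ widths are positive after some step $k\ge m$. Each step adds only one domain, so at least $m-1-j$ old domains survive step $k-j$. Hence $h_{k-j}\ge(m-1-j)t_{k-j}$. Summing the widths of the $m-r$ newest domains gives
$$V\ge\sum_{j=0}^{m-r-1}\big[h_{k-j}-(m-r-1-j)t_{k-j}\big]\ge\sum_{j=0}^{m-r-1}\frac{r}{m-1-j}.$$
So $V\ge V_0(n)$. For smaller $V$, every late state contains a zero and every late step is delayed. ∎

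### B. Attracting chaos

We call a compact set $\Gamma$ with $P(\Gamma)\subset\Gamma$ a *chaotic attracting set with exponent $\lambda>0$* if it has three properties.

(i) An iterate of $P$ maps a neighborhood of $\Gamma$ into $\Gamma$.

(ii) On $\Gamma$, the map has positive topological entropy and sensitive dependence at every point. In particular, $\Gamma$ contains no stable periodic orbit.

(iii) Almost every $x$ in some nonempty open subset of the basin satisfies $\liminf_k k^{-1}\ln\|DP^k(x)\|\ge\lambda$.

For $n=3$ no such set exists [5]. The map is $h\mapsto\max\{2\min(h,V-h),1\}$. Almost every orbit of the tent map is dense, so almost every orbit of $P$ meets a flat segment. The next theorem shows that four is the smallest number of domains for which chaos is observable.

**Theorem 2.** *The map $P$ has a chaotic attracting set*

- *for $n=4$ and every $3<V<3+\frac1{300}$, with $\lambda=\frac1{15}\ln\frac54$;*
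- *for $n=5$ and every $\frac73<V\le\frac52$, with $\lambda=\frac14\ln\frac76$.*

In both cases we work on a piece of the section where one width equals 1. Two observations will be used in both proofs.

First, for $0<w<1/m$, a delayed step maps the widths $w$ and $x_i+(1-w)/(m-1)$, $i<m$, to $(x_1,\dots,x_{m-1},1)$. Thus an open set of states is projected affinely onto an open part of the section. It suffices to prove (iii) within the section.

Second, suppose that the piece is covered by a family of *admissible* arcs, closed under taking subarcs. Suppose that these arcs have an additive size comparable to the distance between their endpoints. Then (ii) follows if, for some $\delta>0$:

(G) Every admissible arc of size $\varepsilon$ has a subarc that is mapped one-to-one onto an admissible arc of size $\delta$ within $k(\varepsilon)$ steps.

Sensitivity is immediate from (G). Applying (G) repeatedly to the two outer thirds of an arc of size $\delta$ gives $2^j$ orbits. Any two of them separate by a fixed distance within $j\,k(\delta/3)$ steps, so the entropy is positive.

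*Proof for $n=4$.* Put $V=3+\eta$ and write the state as
$$\big(1+\eta a,\ \tfrac23+\eta b,\ \tfrac43+\eta(1-a-b)\big).$$
Let $f(w)=\max(w,-w/2)$. If the smallest width is $\frac13+\eta w$ and the other two domains survive, then Eq. (1) gives $t=\frac13+\eta f(w)$ and $h=1+3\eta w_+$.

The first step is prompt and removes the second domain. The next two steps remove domains of widths $\frac13+\eta w_1$ and $\frac13+\eta w_2$, where
$$w_1=a-b,\qquad w_2=1-a-2b-f(w_1).$$
After these three steps the state has the original form, with
$$a'=3(w_2)_+,\qquad b'=3(w_1)_+-f(w_2).\tag{2}$$
The calculation is valid if the first step is prompt and all resulting widths are nonnegative. This holds if $b,w_1,w_2,b'$ and $1-a'-b'$ are all at least $-1/(3\eta)$.

We start at $(a,b)=(0,z)$, put $v=1-\frac52z$, and iterate Eq. (2) until $a=0$ again:

| Range | Successive images of $(0,z)$ |
|---|---|
| $z\le0$ | $(3-3z,\,-1-2z)$, $\ (0,\,z+10)$ |
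| $\frac15\le v<1$ | $(3v,-v)$, $\ (0,\,\frac{1+19v}2)$ |
| $\frac18\le v<\frac15$ | $(3v,-v)$, $\ (3-15v,\,17v-1)$, $\ (0,\,1-\frac{35}2v)$ |
| $0<v<\frac18$ | $(3v,-v)$, $\ (3-15v,\,17v-1)$, $\ (0,\,10-\frac{179}2v)$ |
| $z\ge\frac25$ | $(0,\,\frac12-\frac54z)$ |

The return map $g$ is independent of $\eta$ and maps $I=[-12,10]$ into itself. Along these orbits,
$$b\ge-12,\qquad w_1\ge-10,\qquad w_2\ge-100,\qquad 1-a-b\ge-61 .$$
The validity conditions therefore hold strictly for $\eta<1/300$. Let $\Gamma$ be the union of the segment $\{a=0,\ b\in I\}$ and its first nine images.

Every orbit in $\Gamma$ passes through a cycle with $w_2<0$. The only returns with $w_2=0$ start at $z=\frac8{25}$ and $z=\frac25$, and they lead to the unexceptional points $\frac{12}5$ and $0$. Nearby orbits thus land on the line $a=0$ close to $I$. Since $g^2$ maps a slightly larger interval into $I$, compactness gives (i).

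The five slopes of $g$ are
$$1,\quad-\tfrac{95}4,\quad\tfrac{175}4,\quad\tfrac{895}4,\quad-\tfrac54,$$
and the corresponding returns take $6,6,9,9,3$ steps. The first branch is used at most twice in succession. Hence an orbit gains either a factor $\frac54$ within 15 steps or a factor of at least $\frac{95}4$ within 21 steps. This proves (iii).

Finally, $|(g^{15})'|\ge(5/4)^5>3$. An interval shorter than every branch of $g^{15}$ meets at most two branches. One of its parts therefore has an image at least $\frac32$ times as long as the whole interval. Repeating this gives (G), with intervals as the admissible arcs. ∎

*Proof for $n=5$.* Put $V=\frac73+\eta$ with $0<\eta\le\frac16$, and consider the states
$$\big(\tfrac13+\eta w,\ \tfrac13+\eta(w+y),\ \tfrac23+\eta z,\ 1\big),\qquad w=\tfrac12(1-y-z).$$
Fix $\beta$ with $\frac{323}{216}<\beta<\frac32$. Let $\Delta$ be the polygon
$$y\ge0,\qquad0\le z\le\tfrac13,\qquad y+z\ge\tfrac{11}{54},\qquad y+3z\le\beta .$$
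We claim that $P^4$ acts on $\Delta$ by
$$y'=|u|,\qquad z'=\tfrac1{27}(10y+9z-6)_+,\qquad
u=\min\Big\{2-\tfrac53y-2z,\ \tfrac74-\tfrac54(y+z)\Big\}.\tag{3}$$

*Trapping.* Put $q=(5y+9z-3)/6$. The second expression for $u$ applies when $q\le0$, and then $u\ge1$ and $z'=0$. In all cases, therefore,
$$z'=\tfrac19(2-2u-z)_+ .$$
Let $\gamma=\frac53\beta-2$, so that $0<\gamma<\frac12$. On $\Delta$ we have $3z-\gamma\le u\le\frac{323}{216}$. It follows that
$$z'\le\tfrac29(1+\gamma)<\tfrac13,$$
$$y'+3z'\le|u|+\tfrac23(1-u)_+\le\max\Big\{\tfrac{323}{216},\ \tfrac{25\beta-24}9\Big\}<\beta,$$
$$y'+z'\ge|u|+\tfrac19\Big(2-2u-\tfrac{u+\gamma}3\Big)\ge\tfrac19\Big(2-\tfrac\gamma3\Big)>\tfrac{11}{54}.$$
Thus Eq. (3) maps $\Delta$ into its interior relative to the quadrant $y,z\ge0$.

*Derivation of Eq. (3).* Suppose that two widths are $\eta v\in[0,\frac14)$ and $\frac13+\eta v'\ge0$, and that the other two domains survive the step. With $p=v'+v/3$, Eq. (1) gives $t=\frac13-\eta(\frac13v+\frac12p_-)$. The second width becomes $\eta p_+$.

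On $\Delta$ we have $-\frac14\le w\le\frac12$, $\eta y<\frac14$ and $-\frac12\le q\le\frac34$. The first step is prompt and gives
$$\big(\eta y,\ \tfrac13+\eta(z-w),\ \tfrac23-\eta w,\ \tfrac43+4\eta w\big).$$
The second step is delayed, with $p=q$, and gives
$$\big(\eta q_+,\ \tfrac13+\eta(q-z+\tfrac12q_-),\ 1+\eta u,\ 1\big).$$
Here $u=4w+\frac13y+\frac12q_-$, which agrees with Eq. (3). The second width is at least $\frac5{24}$.

The third step is delayed, with
$$p=q-z+\tfrac12q_-+\tfrac13q_+\in[-\tfrac34,1],\qquad p_+=\tfrac19(10y+9z-6)_+ .$$
It has $t_3\le\frac{19}{48}$ and gives $(\eta p_+,\,1+\eta u-t_3,\,1-t_3,\,1)$.

The fourth step is delayed, with $t_4=\frac13(1-\eta p_+)$. Three domains survive, because $u>-\frac12$ and $1-\frac1{12}-\frac{19}{48}-\frac13>0$. The final state consists of two widths differing by $\eta u$, the width $\frac23+\frac13\eta p_+$, and the width 1. This proves Eq. (3).

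For any state near $\Delta$, the last two steps remain delayed and $t_4\le\frac13$. Its fourth image therefore lies in the section, with $y,z\ge0$. By continuity this image lies in $\Delta$. Hence $\Gamma=\bigcup_{j=0}^3P^j\Delta$ satisfies (i).

*Expansion.* Consider tangent vectors in the cone $|\delta z|\le\frac14|\delta y|$, and measure them by $N=|\delta y+\delta z|$. Normalize to $\delta y=1$ and $\delta z=\rho$.

For $q<0$ we have $-\delta u=\frac54N$ and $\delta z'=0$. For $q>0$ we have
$$-\delta u=\tfrac53+2\rho\ge\tfrac{14}9N,\qquad0\le\delta z'\le\tfrac1{27}(10+9\rho)\le\tfrac14|\delta u| .$$
Thus the cone is invariant, and $N'\ge\frac34\cdot\frac{14}9N=\frac76N$ everywhere. Where $u<0$, the increments $\delta y'$ and $\delta z'$ have the same sign, and $N'\ge\frac{14}9N$. These estimates also hold for one-sided derivatives on the borders between the affine pieces. This proves (iii).

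Call an arc admissible if it is a polygonal graph $z(y)$ in $\Delta$ with slopes in $[-\frac14,\frac14]$. Its size is the increment of $y+z$. The function $u$ is strictly monotone along such an arc. If $u$ does not change sign, the image is admissible and at least $\frac76$ times as large.

If $u$ changes sign, cut the arc at $u=0$ and keep the larger part. Its image has an endpoint with $y=0$ and $z\le\frac29$, where $q<0$ and $u\ge\frac{53}{36}$. For arcs below a fixed size $\delta$, this whole image has $q<0$ and $u>\frac75$. The next image is then $\frac54$ times as large and lies in $\{z=0,\ y>\frac75\}$, where $u<0$. Over three iterations of Eq. (3) the size grows by at least
$$\tfrac12\cdot\tfrac76\cdot\tfrac54\cdot\tfrac{14}9=\tfrac{245}{216}>1 .$$
This proves (G). ∎

For $n=5$ and $\frac73<V<\frac52$, Theorems 1 and 2 show that a periodic and a chaotic oscillation coexist. Chaos thus appears before the periodic oscillation loses stability. It can also be reached from a simple initial state: at $V=\frac52$, a single domain $(\frac52,0,0,0)$ evolves in four steps into $(\frac7{18},\frac7{18},\frac{13}{18},1)\in\Delta$.

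### C. Hyperchaos for any number of domains

Let $K$ be the compact set of states all of whose steps are prompt. Since a delayed step has a singular Jacobian, every invariant measure with $n-2$ positive exponents is carried by $K$.

Let $H$ be the topological entropy of $P$ on $K$, with $H=0$ if $K$ is empty. Multiplying all widths by a factor larger than 1 preserves prompt orbits. Hence $H$ is nondecreasing in $V$, and we define $V_c(n)=\inf\{V:H>0\}$.

**Theorem 3.** *Let $n\ge3$.*

*(a) The set $K$ is nonempty exactly for $V\ge n/2$. The prompt branches of $P$ are uniformly expanding along its orbits, so all $n-2$ exponents are positive. Moreover $H\le\ln(n-1)$, and $H\to\ln(n-1)$ as $V\to\infty$.*

*(b) We have $H=0$ for $V\le n^2/(2m)$. For every $V\ge n/2$,*
$$H\le\ln\Big[1+\frac mn(2V-n)\Big].$$

*(c) Let $1\le d\le D$ be integers with $Z=n(m-D-d)-6dD>0$. If $2V-n>dn(n+4D)/Z$, then*
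$$H\ge\frac{\ln[(d+1)^{D+1-d}\,d!]}{D+1}\ge\ln(d+1)-\frac d{D+1}.$$

Taking $d=D=1$ locates the threshold for $n\ge5$:
$$\frac{n+1}2+\frac1{2(n-1)}\le V_c(n)\le\frac{n+1}2+\frac{7n+6}{2(n^2-3n-6)} .\tag{4}$$
Next let $\xi=2V-n\to\infty$ with $\xi/n\to0$. Choose $D=\lceil\sqrt{\xi n}\,\rceil$ and the largest permitted $d$. Then $d/\xi\to1$ and $d/D\to0$, so (b) and (c) give
$$H=\ln(2V-n)+o(1).\tag{5}$$

*Proof.* **Coding.** Order the widths as $y_1\ge\dots\ge y_m$. Let $Q_i$ delete $y_i$, append a zero, and add $y_i/m$ to all entries. This linear map sends the simplex into itself. If $y_i\ge1$, then $Q_i$ undoes a prompt step whose new domain has rank $i$.

On $K$ all widths are distinct, since two equal widths would vanish together and cause a delayed step. The rank $i_k$ of domain $k$ at its detachment is therefore a continuous function on $K$.

The matrix of $Q_i$ is nonnegative with column sums 1. Along an orbit in $K$, each domain is deleted within $R=\lceil mV\rceil$ backward steps, and its content is then spread over all entries. A product of $R$ consecutive matrices thus has all entries at least $m^{-R}$. It contracts vectors of sum zero by the factor $1-m^{1-R}$ in the $\ell^1$ norm.

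This proves uniform expansion. It also shows that the future ranks determine the state. Hence $P$ on $K$ is conjugate to a subshift on $m$ symbols, and $H\le\ln m$.

Conversely, by compactness, every two-sided sequence of ranks is realized by states with $x(k-1)=Q_{i_k}x(k)$. Write $h_k$ for the deleted entry. These states form an orbit in $K$ if all $h_k\ge1$.

A symbol 1 deletes an entry of at least $V/m$, and each further backward step lowers the smallest entry by at most a factor $m$. Thus, for $V\ge m^{B+1}$, all sequences with a 1 in every $B$-th place occur. This gives $H\ge(1-1/B)\ln m$ and the limit in (a).

**A balance identity.** Consider a two-sided sequence in which domain $k$ vanishes at step $k+r_k$, with bounded lifetimes $r_k$. This bookkeeping is familiar from juggling sequences [15]. We have
$$mh_k=h_{k+1}+\dots+h_{k+r_k}.\tag{6}$$
Define
$$h_*=\frac{2V}n,\qquad A_k=\frac1m\sum_{j=1}^mh_{k+j},\qquad S_k=V-\frac1m\sum_{j=1}^m(n-j)h_{k+j}.\tag{7}$$
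The quantity subtracted from $V$ is the sum of the signed widths $h_l+s_l-s_{k+m}$ over $k<l\le k+m$. Therefore $S_k$ consists of two nonnegative contributions:

- the widths of the *late* domains, which have $l\le k$ and are still present after step $k+m$;
- the moduli of the signed widths of the *early* domains, which have $k<l\le k+m$ and have already vanished.

There are equally many late and early domains, because exactly $m$ domains are present.

**Upper bounds.** Take any invariant probability measure on $K$, and denote averages over its two-sided extension by $\langle\cdot\rangle$. Stationarity makes $\langle h_{k+j}A_k\rangle$ symmetric under $j\mapsto n-j$. Equation (7) then gives
$$\langle V-S\rangle=\tfrac n2\langle A\rangle,\qquad\langle(V-S)A\rangle=\tfrac n2\langle A^2\rangle .$$
Combining these relations, we obtain
$$\big\langle S\,(h_*-A)\big\rangle=\frac n2\big\langle(A-h_*)^2\big\rangle .\tag{8}$$

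The first relation shows that $1\le\langle A\rangle\le h_*$. So $K$ is empty for $V<n/2$. For $V\ge n/2$ it contains the fixed point $(h_*/m)(1,2,\dots,m)$. This completes (a).

If $S_k>0$, there is an early domain $l$. Its sum in Eq. (6) has at most $m-1$ terms, all belonging to $A_k$, and this sum is at least $m$. Each remaining term of $A_k$ is at least 1. Hence $A_k\ge n/m$ whenever $S_k>0$.

For $V\le n^2/(2m)$ we have $h_*\le n/m$, so the left side of Eq. (8) is nonpositive. It follows that $A=h_*$ and then $S=0$ almost surely. Differencing Eq. (7) gives
$$h_k=A_k+S_k-S_{k-1}.\tag{9}$$
Thus $h_k=h_*$, and the measure is concentrated on the fixed point. The variational principle yields $H=0$.

For the entropy bound, let $\nu_k$ be the number of widths at least 1 after step $k$. The future ranks determine $x(k)$, and $i_k\le\nu_k$. The entropy of the measure is the conditional entropy of $i_k$ given the future ranks. It is therefore at most $\langle\ln\nu\rangle\le\ln\langle\nu\rangle$.

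Among the next $m-\nu_k+1$ domains to vanish, at least one has width at least 1 after step $k$ or detaches later. Hence
$$h_{k+1}+\dots+h_{k+m-\nu_k+1}\ge m,$$
and so $mA_k\ge m+\nu_k-1$. Averaging gives $\langle\nu\rangle\le1+m(h_*-1)$, which proves (b).

**Lower bound.** Read the ranks backwards in blocks of length $B=D+1\le m$. At position $j$ of a block, allow every rank up to $\min(d+1,B+1-j)$. There are $(d+1)^{B-d}d!$ such blocks. We show that every concatenation has $h_k>1$.

Each block deletes exactly the $B$ domains that are largest at its start. The domain of initial rank $\rho$ is deleted at a position $j$ with $\rho-d\le j\le B$. At block boundaries, the domains present are the $m$ most recently appended ones. The lifetime of this domain is therefore $m+j-\rho$, so that
$$m-d\le r_k\le m+D .$$

Let $M=\sup_kh_k\le V$. In $S_k$, the late domain $k-a$ contributes at most $(D-a)M/m$. The early domain $k+a$ has $1\le a\le d$ and contributes at most $(d-a)M/m$. If there are $l\le d$ domains of each kind, then
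$$0\le S_k\le l(D+d-l)\frac Mm\le\bar S:=\frac{dDM}m .$$

Put $\alpha_k=A_k-h_*$. Inserting Eq. (9) into the two sums in Eq. (7) gives
$$\alpha_k=\frac1m\sum_{j=1}^m\alpha_{k+j}+\frac{S_{k+m}-S_k}m,\qquad\sum_{j=1}^m\big[(n-j)\alpha_{k+j}+S_{k+j}\big]=0 .$$
Subtracting $m^{-2}$ times the second equation from the first, we find
$$\alpha_k=\sum_{j=1}^m\frac{j-1}{m^2}\,\alpha_{k+j}-\frac1{m^2}\sum_{j=1}^mS_{k+j}+\frac{S_{k+m}-S_k}m .$$
The weights of the $\alpha_{k+j}$ are nonnegative, with sum $1-n/(2m)$. Taking the supremum and the infimum over $k$ yields
$$-4\bar S/n\le\alpha_k\le2\bar S/n .$$

By Eq. (6), $A_k-dM/m\le h_k\le A_k+DM/m$. The upper inequality gives
$$M\le\frac{mn\,h_*}{Z+d(n+4D)} .$$
The lower inequality then gives
$$h_k\ge h_*-\frac{d(n+4D)}{mn}M\ge\frac{h_*Z}{Z+d(n+4D)} .$$
The last expression exceeds 1 under the hypothesis of (c). All concatenations therefore occur in $K$, and counting them gives the first bound on $H$. The second follows from
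$$\frac{(d+1)^d}{d!}=\prod_{j=1}^d\Big(1+\frac1j\Big)^j\le e^d .\qquad∎$$

## IV. Summary

We have proved that front annihilation at constant voltage produces attracting chaos in the front model itself. Four domains are necessary and sufficient, and with five domains the chaos persists throughout $7/3<L_h/p_h\le5/2$. For large $n$, every state becomes periodic below $L_h/p_h\approx n/e$. Maximal hyperchaos appears at $(n+1)/2+O(1/n)$, and its entropy then grows according to Eq. (5).

These theorems concern the front model. Its relation to the sequential tunneling equations of Ref. [3] rests on the approximations and numerical comparisons of Refs. [5–7]. The hyperchaotic sets of Theorem 3 are repelling and describe transients. Whether attracting chaos exists for every $n\ge6$ remains open.
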